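\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Poly}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}_h}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Post-processed DG methods for nonlinear conservation laws]
{Superconvergence of post-processed discontinuous Galerkin solutions
of nonlinear conservation laws, with and without sonic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the accuracy of the standard B-spline filter applied to a
discontinuous Galerkin (DG) solution of degree $p$ of a nonlinear symmetrizable
system of conservation laws. For smooth solutions on translation invariant
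meshes, in one or several dimensions, the filtered error has order $2p+1$
provided that no mesh face is characteristic. The order previously proved was
$3p/2+1$, in one dimension. At a sonic point, we show that the filter can fail to
improve the order at all. A linear penalty on derivative jumps restores the order
$2p+1$ with no condition on the wave speeds.
\end{abstract}
\maketitle

\section{Introduction}
This paper examines how much accuracy local averaging can recover from a
discontinuous Galerkin (DG) approximation of the system
\begin{equation}\label{eq:law}
u_t+\sum_{i=1}^d\partial_if_i(u)=0\quad\text{in }\Omega\times(0,T],
\qquad u(\cdot,0)=u_0,
\end{equation}
where $\Omega=\R^d/\Z^d$ and $u$ takes values in $\R^m$. We assume that $u$ is
$C^\infty$ on $\Omega\times[0,T]$ and write $\Kc$ for its range. The fluxes $f_i$
are smooth near $\Kc$, and the system is symmetrizable: there is a smooth,
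symmetric positive definite matrix $S$ such that
\begin{equation}\label{eq:sym}
S(c)A_i(c)\ \text{ is symmetric for $c$ near $\Kc$},\qquad A_i:=f_i'.
\end{equation}
This covers all scalar equations and all systems with a uniformly convex entropy.

With polynomials of degree $p$ on a mesh of size $h$, the DG error is at best
$O(h^{p+1})$, but it oscillates on the scale of the mesh. For linear systems with
constant coefficients on translation invariant meshes, Cockburn, Luskin, Shu and
S\"uli \cite{CLSS} proved that convolution with the kernel of Bramble and Schatz
\cite{BS}, whose support has diameter $O(h)$, raises the order to $2p+1$. This
operation is now called the smoothness-increasing accuracy-conserving (SIAC)
filter. Their proof combines a negative norm estimate with the fact that
difference quotients of the DG solution satisfy the same scheme.

The second ingredient is lost for nonlinear problems, and it has remained open
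whether the order $2p+1$ survives. Ji, Xu and Ryan \cite{JXR} extended the negative
norm estimate to nonlinear scalar equations. Meng and Ryan estimated the
difference quotients, with a loss of half an order per difference. They obtained
the order $3p/2+1$ in $L_2$ for upwind fluxes in one dimension, first for scalar
equations with $f'\ne0$ \cite{MR1} and then for symmetric systems with a positive
definite Jacobian \cite{MR2}. Their computations indicate $2p+1$. To our knowledge
these are the best orders proved for the filter in the nonlinear case. A separate
line of work uses correction functions and specially prepared initial data
\cite{CZZ,CZ}. For nonlinear scalar equations in one dimension with $f'\ne0$, it
gives the order $2p+1$ for cell averages and numerical fluxes \cite{CSYZ}. The
rates for these quantities are known to drop when the wave speed vanishes
\cite{CSZ,CSYZ}.

Here we answer the question for smooth solutions. Suppose that no mesh face is
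characteristic, meaning that $\sum_in_iA_i(u)$ is invertible for every face
normal $n$. For a scalar equation in one dimension this is the hypothesis of
\cite{MR1}. We prove that the filtered error is $h^{2p+1}w$ plus terms of higher
order, where $w$ is a smooth function independent of $h$ (Theorem
\ref{thm:main}). The result holds for systems in several dimensions, with the
plain $L_2$-projection of $u_0$ as initial value. It holds in the maximum norm if
the numerical flux is smooth. The proof also bounds the unfiltered error by
$O(h^{p+1})$ in the maximum norm, where the usual energy argument gives
$O(h^{p+1/2})$ in $L_2$ \cite{ZS1,ZS2}. The condition on the faces cannot simply be
dropped. For Burgers' equation with the Godunov flux and a sonic point, the
filtered error can be as large as $h^{p+1}$ in the maximum norm and $h^{p+3/2}$ in
$L_2$ (Theorem \ref{thm:sonic}). However, if jumps of derivatives are penalized,
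then Theorem \ref{thm:main} needs no condition on the wave speeds. Time is not
discretized, and we do not treat boundaries or shocks.

We start from the duality argument by which Mustapha \cite{M} proved nodal
superconvergence of DG time stepping for Volterra integro-differential equations;
see also \cite{MM}. By Galerkin orthogonality, a functional of the error is a
bilinear expression in a primal and a dual approximation error, so the two orders
add up. For hyperbolic problems this principle underlies the negative norm
estimates of \cite{CLSS,JXR}. A point value of the filtered solution is too rough a
functional to be treated directly in this way, so we proceed in two steps. First
we expand the error in powers of $h$, with coefficients that are smooth in $x$ and
periodic in $x/h$. The filter replaces each coefficient by its mean over a period.
Then duality shows that the means vanish up to order $2p$. No difference quotient
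of the error has to be estimated.

Comparison with a formal expansion goes back to Strang \cite{St}. Our initial
layers are built as in the theory of hyperbolic relaxation \cite{Y}. For linear
transport with constant coefficients, the decay of the spurious DG modes and the
role of correctors are studied in \cite{GZQ,BaS}. The property of the kernel used
in Lemma \ref{lem:filter} is the Strang--Fix condition \cite{SF}. Penalties on
derivative jumps appear, for other purposes, in \cite{DD,Bu}.

Section \ref{sec:dg} defines the scheme and the filter. Section \ref{sec:tools}
introduces the projection and proves three lemmas. The expansion is constructed
in Section \ref{sec:exp}, and the dual problem is analysed in Section
\ref{sec:dual}. Section \ref{sec:main} combines the two to prove
superconvergence. Section \ref{sec:sonic} deals with sonic points, and Section
\ref{sec:ex} works out examples, one of which shows that the order $2p+1$ is sharp.

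\section{Discontinuous Galerkin method and filter}\label{sec:dg}
Partition $Y=(0,1)^d$ into finitely many convex polytopes, repeat the partition
periodically, and scale it by $h=1/N$. This gives a mesh of $\Omega$ with elements
$E$. Cartesian and structured simplicial meshes are examples, but the pattern
inside $Y$ is arbitrary. A face $F$ is a common boundary piece of two elements
that has dimension $d-1$. We fix unit normals $n$ periodically, taking the
coordinate vectors $n=\mathbf e_i$ on the sides of the cubes. With $n$ pointing from
the minus side to the plus side, put
\[
[v]=v^+-v^-,\qquad \{v\}=\tfrac12(v^++v^-),\qquad
f_n=\sum_in_if_i,\qquad A_n=f_n'.
\]

Let $p\ge1$. Let $\mathcal P$ be the space $\Poly_p$ of polynomials of total degree
at most $p$, or the space $\mathbb Q_p$ of polynomials of degree at most $p$ in each
variable. Let $r$ be the largest total degree in $\mathcal P$. The space $\W$
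consists of the functions that lie in $\mathcal P^m$ on each element, and $\Pi$ is
the $L_2$-projection onto $\W$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
inner product and norm of $L_2(\Omega)$. The DG solution $U(t)\in\W$ is defined by
\begin{equation}\label{eq:dg}
(U_t,X)+G(U,X)=0\quad\forall X\in\W,\qquad U(0)=\Pi u_0,
\end{equation}
where
\begin{align*}
G(V,X)&=-\sum_E\int_E\sum_if_i(V)\cdot\partial_iX
-\sum_F\int_F\hat f_n(V^-,V^+)\cdot[X]+J(V,X),\\
J(V,X)&=\gamma\sum_{l=1}^rh^{2l}\sum_F\int_F[\partial_n^lV]\cdot[\partial_n^lX].
\end{align*}
The parameter $\gamma\ge0$ is fixed, and $\gamma=0$ gives the standard method.

We assume that each numerical flux $\hat f_n$ is Lipschitz near the diagonal
$\{(c,c):c\in\Kc\}$ and satisfies there
\begin{equation}\label{eq:flux}
\hat f_n(a,b)=f_n(c)-\tfrac12D_n(c)(b-a)+O(|b-a|^2),\qquad c=\tfrac12(a+b),
\end{equation}
where $D_n$ is smooth and $\xi\cdot SD_n\xi>0$ for $\xi\ne0$. We call the flux
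\emph{smooth} if it is $C^\infty$ near this diagonal. Our last hypothesis is that
\begin{equation}\label{eq:nonchar}
\gamma>0,\quad\text{or}\quad \det A_n(c)\ne0
\ \text{ for all $c\in\Kc$ and all face normals $n$}.
\end{equation}
Conditions \eqref{eq:flux} and \eqref{eq:nonchar} are in force except in Section
\ref{sec:sonic}. Constants may depend on $u$ and on the method, but not on $h$ or $t$.

\begin{remark}
The Lax--Friedrichs flux is smooth, with $D_n=\alpha I$ for a constant $\alpha>0$.
If $A_n$ is invertible, the upwind flux
$\frac12(f_n(a)+f_n(b))-\frac12|A_n(c)|(b-a)$ is smooth, with $D_n=|A_n|$. So are the
scalar Godunov and Engquist--Osher fluxes when $f_n'\neq0$. In that case the scalar
local Lax--Friedrichs flux also satisfies \eqref{eq:flux}, but need not be smooth.
\end{remark}

Put $\hat f^0_n=\hat f_n$ if the flux is smooth. Otherwise let $\hat f^0_n$ be the
right-hand side of \eqref{eq:flux} without its remainder. Let $G^0$ be the form $G$
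with this flux. Its linearization at $u$ is
\begin{equation}\label{eq:B}
B(v,X)=-\sum_E\int_E\sum_iA_iv\cdot\partial_iX
-\sum_F\int_F\bigl(A_n\{v\}-\tfrac12D_n[v]\bigr)\cdot[X]+J(v,X),
\end{equation}
with coefficients evaluated at $u(x,t)$. The exact solution satisfies
$(u_t,X)+G^0(u,X)=0$. Hence, if $e=V-u$ is small,
\begin{equation}\label{eq:orth}
(V_t,X)+G^0(V,X)=(e_t,X)+B(e,X)+\mathcal N(e,X),
\end{equation}
where
\begin{equation}\label{eq:N}
|\mathcal N(e,X)|\le C\|e\|_\infty^2
\Bigl(\sum_E\int_E|\nabla X|+\sum_F\int_F|[X]|\Bigr).
\end{equation}
This identity takes the place of Galerkin orthogonality.

Finally, we recall the filter of \cite{BS,CLSS}. Let $\psi$ be the centred
B-spline with Fourier transform $(2\sin(\omega/2)/\omega)^{p+1}$. Choose the
coefficients in the even kernel $\sum_{|j|\le p}c_j\psi(s-j)$ so that convolution
with it reproduces polynomials of degree $2p$, and hence of degree $2p+1$. Let $K$
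be the tensor product of $d$ copies of this kernel, and put
\[
K_h(x)=h^{-d}K(x/h),\qquad U^*=K_h*U .
\]
Then $K$ is bounded, even and compactly supported. Moreover,
$\|K_h*v-v\|_\infty\le Ch^{2p+2}$ for smooth $v$, and
\begin{equation}\label{eq:SF}
\partial^\alpha\widehat K(2\pi j)=0\qquad
\text{for $j\in\Z^d\setminus\{0\}$ and $|\alpha|\le p$}.
\end{equation}

\section{Projection operator and technical lemmas}\label{sec:tools}
For piecewise smooth $v$, set
\[
\tn{v}_E=\max_{|\alpha|\le r}h^{|\alpha|}\sup_E|\partial^\alpha v|,\qquad
\tn{v}=\max_E\tn{v}_E .
\]
Scaling gives $\tn{\Pi v}_E\le C\sup_E|v|$, and therefore
\begin{equation}\label{eq:approx}
\tn{v-\Pi v}\le Ch^{p+1}\ \text{ for smooth $v$},\qquad
\tn{X}_E\le Ch^{-d/2}\|X\|_{L_2(E)}\ \text{ for $X\in\W$}.
\end{equation}
Summing over pairs of elements that coincide or share a face, we also have
\begin{equation}\label{eq:Bbound}
|B(v,X)|\le Ch^{d-1}\sum_{E\sim E'}\tn{v}_E\tn{X}_{E'}\le Ch^{-1}\tn{v}\,\tn{X}.
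\end{equation}

The first lemma shows how the filter acts on a modulated oscillation.

\begin{lemma}\label{lem:filter}
Let $\Phi(x,y)$ be $\Z^d$-periodic in both arguments and measurable in $y$, with
bounded $x$-derivatives up to order $p+1$. Put
$\overline\Phi(x)=\int_Y\Phi(x,y)\,dy$. Then
\[
\|K_h*\Phi(\cdot,\cdot/h)-\overline\Phi\|_\infty
\le Ch^{p+1}\max_{|\alpha|=p+1}\sup|\partial_x^\alpha\Phi| .
\]
\end{lemma}
\begin{proof}
The convolution equals $\int K(s)\Phi(x-hs,x/h-s)\,ds$. Taylor expansion in the
first argument gives a remainder of the stated size, and the terms
\[
\frac{(-h)^{|\alpha|}}{\alpha!}\int s^\alpha K(s)\,
\partial_x^\alpha\Phi(x,x/h-s)\,ds,\qquad|\alpha|\le p .
\]
The last factor is periodic in $s$, so we may integrate over $Y$ and replace
$s^\alpha K(s)$ by its periodization. By \eqref{eq:SF} the periodization is
constant. Its value is $\int s^\alpha K(s)\,ds$, which is $1$ for $\alpha=0$ and $0$
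otherwise.
\end{proof}

Let $\V$ be the space of functions on $Y$ that lie in $\mathcal P^m$ on each element
of the unscaled mesh, and let $Q$ be the operator that takes the mean over $Y$. For
$c\in\Kc$, let $B_c$ be the form \eqref{eq:B} with $h=1$ and coefficients frozen at
$c$. It acts on periodically extended functions, and its sums run over one period.
The \emph{cell operator} $L(c):\V\to\V$ is defined by $(L(c)v,\chi)_Y=B_c(v,\chi)$ for
all $\chi\in\V$. The next lemma is the only place where \eqref{eq:nonchar} is used.

\begin{lemma}\label{lem:cell}
We have $L(c)Q=QL(c)=0$, and every eigenvalue of $L(c)$ on $\ker Q$ has positive
real part.
\end{lemma}
\begin{proof}
The form $B_c(v,\chi)$ clearly vanishes for constant $\chi$. It vanishes for constant
$v$ by the divergence theorem. Now let $L(c)v=\lambda v$, where $v\ne0$ is complex
and $Qv=0$. Take $\chi=S\bar v$. By \eqref{eq:sym}, the real part of the volume term is
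\[
\tfrac12\sum_F\int_F[\bar v\cdot SA_nv]
=\operatorname{Re}\sum_F\int_F[\bar v]\cdot SA_n\{v\},
\]
which cancels the central part of the face term. Thus
\[
\operatorname{Re}\lambda\int_Y\bar v\cdot Sv
=\tfrac12\operatorname{Re}\sum_F\int_F[\bar v]\cdot SD_n[v]+J(v,S\bar v)\ge0 .
\]
Suppose that $\operatorname{Re}\lambda=0$. Then $[v]=0$ on all faces. Let $q$ be the
difference of the polynomials on the two sides of a face, so that $q$ vanishes on
the hyperplane of that face. We claim that $q=0$.

If $\gamma>0$, the normal derivatives of $q$ up to order $r$ vanish there as well, and
the claim follows. If $\gamma=0$, integration by parts gives
$\sum_iA_i\partial_iv=L(c)v=\lambda v$ on each element. The operator
$\sum_iA_i\partial_i$ is nilpotent on $\mathcal P^m$, so $\lambda=0$ and
$\sum_iA_i\partial_iq=0$. Let $s$ be the signed distance to the hyperplane. If
$q\ne0$, write $q=s^j\tilde q$, where $j\ge1$ and $\tilde q$ does not vanish
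identically on $s=0$. The terms of order $s^{j-1}$ give $A_n\tilde q=0$ on $s=0$,
contrary to \eqref{eq:nonchar}.

Hence $v$ is a single polynomial on $\R^d$. Being periodic with mean zero, it
vanishes, which is a contradiction.
\end{proof}

The last lemma compares $U$ with an approximate solution of the scheme.

\begin{lemma}\label{lem:stab}
Let $M\ge2p+2+d/2$. Suppose that $V\in C^1([0,T];\W)$ satisfies $V(0)=\Pi u_0$,
$\|V-u\|_\infty\le Ch^{p+1}$ and
\begin{equation}\label{eq:res}
|(V_t,X)+G^0(V,X)|\le Ch^M\|X\|\qquad\forall X\in\W .
\end{equation}
If the flux is smooth or $d\le3$, then for small $h$ the solution $U$ exists on
$[0,T]$, and
\[
\|U-V\|\le Ch^{2p+3/2},\qquad \|U-V\|_\infty\le Ch^{2p}.
\]
If the flux is smooth, then $\|U-V\|_\infty\le Ch^{2p+2}$.
\end{lemma}
\begin{proof}
Put $\xi=U-V$, and consider the maximal interval on which $\|\xi\|_\infty\le h$. There
both $U$ and $V$ are within $Ch$ of $u$. Linearizing the fluxes at $u$ therefore
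makes a pointwise error of at most $Ch|\xi|$ in the elements and
$Ch(|\xi^-|+|\xi^+|)$ on the faces. By \eqref{eq:approx},
\begin{equation}\label{eq:xi}
|(\xi_t,X)+B(\xi,X)|\le C(\|\xi\|+h^M)\|X\|+\mathcal R(X),
\end{equation}
where $\mathcal R(X)=\sum_F\int_F|(\hat f_n-\hat f_n^0)(U^-,U^+)|\,|[X]|$.

Choose $X=\Pi(S\xi)$ with $S=S(u)$. Then
$(\xi_t,X)=\frac12\frac d{dt}(S\xi,\xi)+O(\|\xi\|^2)$. The projection reproduces
constant matrix multiples of $\xi$, so $\tn{X-S\xi}_E\le Ch\tn{\xi}_E$. Hence
\eqref{eq:Bbound} gives $B(\xi,X)=B(\xi,S\xi)+O(\|\xi\|^2)$. We integrate by parts as in
Lemma \ref{lem:cell}, and apply Leibniz' rule in $J$. Every term that contains a
derivative of a coefficient is $O(\|\xi\|^2)$. With
$|\xi|_*^2=\sum_F\int_F|[\xi]|^2$, we obtain
\[
B(\xi,X)\ge c_0|\xi|_*^2-C\|\xi\|^2,\qquad c_0>0 .
\]

For a smooth flux $\mathcal R=0$, and Gronwall's lemma gives $\|\xi\|\le Ch^M$. Otherwise
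\[
|\hat f_n-\hat f_n^0|\le C|[U]|^2\le C\bigl(h^{2p+2}+h|[\xi]|\bigr),\qquad
|X|_*\le C\bigl(|\xi|_*+h^{1/2}\|\xi\|\bigr).
\]
The faces have total measure $O(h^{-1})$, so
$\mathcal R(X)\le c_0|\xi|_*^2+C\|\xi\|^2+Ch^{4p+3}$. Gronwall's lemma now gives
$\|\xi\|\le Ch^{2p+3/2}$. In both cases the inequality
$\|\xi\|_\infty\le Ch^{-d/2}\|\xi\|$ yields the stated maximum norm bounds. They are
$o(h)$, so the maximal interval is $[0,T]$.
\end{proof}

\section{Expansion of the error}\label{sec:exp}
We now construct the function $V$ required by Lemma \ref{lem:stab}. The initial value
$\Pi u_0$ excites the decaying modes of the cell operator, so $V$ contains a layer
that depends on $\tau=t/h$. A smooth function of $(x,\tau)\in\Omega\times[0,\infty)$ is
called a \emph{layer function} if it and each of its derivatives decay
exponentially in $\tau$, uniformly in $x$.

\begin{theorem}\label{thm:exp}
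For every integer $M\ge2p+2$ and all small $h$, there is $V\in C^1([0,T];\W)$ that
satisfies $V(0)=\Pi u_0$, $\tn{V-u}\le Ch^{p+1}$ and \eqref{eq:res}. Uniformly in $x$
and $t$,
\begin{equation}\label{eq:exp}
(V-u)(x,t)=\sum_{j=p+1}^{2p+1}h^j
\bigl(\Phi_j(x,t,x/h)+\Psi_j(x,t/h,x/h)\bigr)+O(h^{2p+2}).
\end{equation}
The profiles $\Phi_j(x,t,y)$ and $\Psi_j(x,\tau,y)$ are independent of $h$, and are
periodic and measurable in $y$. Uniformly in $y$, the $\Phi_j$ are smooth in $(x,t)$
and the $\Psi_j$ are layer functions.
\end{theorem}
\begin{proof}
\emph{Step 1: the rescaled scheme.}
For $x\in\Omega$, let $\pi(x,t,h)\in\V$ be the $L_2(Y)$-projection of
$y\mapsto u(x+hy,t)$. It is smooth in $(x,t,h)$, also at $h=0$, where it is the
constant $u(x,t)$. A $\V$-valued function $\Theta(x,t)$ determines $V\in\W$ through
\begin{equation}\label{eq:V}
V(x+hy,t)=(\pi+\Theta)(x,t)(y),\qquad x\in h\Z^d,\quad y\in Y .
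\end{equation}
A change of variables gives
\begin{equation}\label{eq:scaled}
(V_t,X)+G^0(V,X)=h^{d-1}\sum_{x\in h\Z^d/\Z^d}
\bigl(R[\Theta](x,t),X(x+h\,\cdot)\bigr)_Y,
\end{equation}
where
\[
R[\Theta](x,t)=h\,\partial_t(\pi+\Theta)(x,t)
+\A\bigl(\{(\pi+\Theta)(x+hl,t)\}_{l\in\{0,\pm\mathbf e_i\}}\bigr).
\]
Here $\A$ is the spatial operator of the scheme for $h=1$, with flux $\hat f^0_n$,
restricted to the cube $Y$. It does not depend on $h$, and it is smooth near the
constant states in $\Kc$. We regard $R[\Theta]$ as defined for all $x\in\Omega$.

Let $W$ be a polynomial in $h$ that vanishes at $h=0$, with smooth coefficients
depending on $(x,t)$. Then $R[W]$ is smooth in $(x,t,h)$ for small $|h|$. For such
functions a bound $O(h^j)$ means that the lower Taylor coefficients vanish, so the
bound persists under differentiation in $x$ and $t$. We need three facts.

First, $u(x+hy,t)$ satisfies the rescaled scheme. It differs from $\pi$ by
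$O(h^{p+1})$, together with its $y$-derivatives. Hence $R[0]=O(h^{p+1})$.

Second, the derivative of $\A$ at a constant state, applied to the same element of
$\V$ in each cube, is the cell operator. Thus, for smooth $v(x,t)\in\V$ and $j\ge1$,
\begin{equation}\label{eq:R2}
R[W+h^jv]=R[W]+h^jL(u)v+O(h^{j+1}).
\end{equation}

Third, we test with a constant on $Y$ and use \eqref{eq:law}. This gives the
conservation form
\[
QR[W]=h\,\partial_tQW+\sum_i\bigl(g_i(x+h\mathbf e_i,t,h)-g_i(x,t,h)\bigr).
\]
Here $g_i(x,t,h)$ is the integral, over the side $y_i=0$ of $Y$, of the numerical flux
of $\pi+W$ minus $f_i(u(x+hy,t))$. For $W=0$ we have $g_i=O(h^{p+1})$, so
$QR[0]=O(h^{p+2})$. If $v=Qv$, then adding $h^jv$ to $W$ changes $g_i$ by
$h^jA_iv+O(h^{j+1})$. Therefore
\begin{equation}\label{eq:R3}
QR[W+h^jv]=QR[W]+h^{j+1}\Bigl(v_t+\sum_i\partial_i(A_iv)\Bigr)+O(h^{j+2}).
\end{equation}

\emph{Step 2: the residual of the layer.}
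We take $\Theta=W+Z$, with finite sums
\[
W=\sum_{j\ge p+1}h^jW_j(x,t),\qquad Z=\sum_{j\ge p+1}h^jZ_j(x,t/h),
\]
where the $Z_j$ are layer functions. For $t=h\tau\le T$, define
\[
\varrho(x,\tau,h)=R[W+Z]-R[W]
=\partial_\tau Z+\int_0^1\A'(\{\pi+W+sZ\})\{Z\}\,ds ,
\]
where braces denote the values at the points $x+hl$. Differentiate this expression
repeatedly in $h$, with $\tau$ fixed. Each resulting term contains a power of $\tau$,
a bounded factor, and some $Z_j$ or one of its derivatives. Consequently the Taylor
coefficients $\varrho_j(x,\tau)$ at $h=0$ are layer functions, and the Taylor
remainders are bounded uniformly for $0\le\tau\le T/h$.

Adding $h^jW_j$ to $W$ does not change $\varrho_i$ for $i\le j$, because every term of
$\varrho$ contains $Z$. Adding $h^jZ_j$ to $Z$ leaves $\varrho_i$ unchanged for $i<j$,
and adds $(\partial_\tau+L(u_0))Z_j$ to $\varrho_j$.

\emph{Step 3: induction.}
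Suppose that the coefficients with index less than $j$ have been chosen so that
\begin{equation}\label{eq:ind}
R[W]=O(h^j),\quad QR[W]=O(h^{j+1}),\quad \varrho_i=0\ (i<j),\quad
(W+Z)|_{t=0}=0 .
\end{equation}
By Step 1, this holds for $j=p+1$ with $W=Z=0$. The coefficient $r_j$ of $h^j$ in $R[W]$
lies in $\ker Q$. By Lemma \ref{lem:cell}, there is a smooth $W_j^\perp\in\ker Q$ with
\begin{equation}\label{eq:cellproblem}
L(u)W_j^\perp=-r_j .
\end{equation}
Then $R[W+h^jW_j^\perp]=O(h^{j+1})$ by \eqref{eq:R2}. Let $\tilde r$ be its coefficient
of $h^{j+1}$.

Next define $Z_j=Z_j^0+Z_j^\perp$ by
\begin{gather*}
Z_j^0(x,\tau)=\int_\tau^\infty Q\varrho_j(x,s)\,ds,\\
(\partial_\tau+L(u_0))Z_j^\perp=-(I-Q)\varrho_j,\qquad
Z_j^\perp(x,0)=-W_j^\perp(x,0).
\end{gather*}
By Lemma \ref{lem:cell} and compactness, one contour in the open right half-plane
encloses the spectra of all $L(u_0(x))$ on $\ker Q$. Cauchy's formula shows that
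$e^{-\tau L(u_0(x))}$, restricted to $\ker Q$, is a layer function. By Duhamel's
formula, so is $Z_j$. It satisfies $(\partial_\tau+L(u_0))Z_j=-\varrho_j$.

Finally, let $W_j^0(x,t)\in\R^m$ solve
\[
\partial_tW_j^0+\sum_i\partial_i(A_iW_j^0)=-Q\tilde r,\qquad
W_j^0(x,0)=-Z_j^0(x,0).
\]
This linear symmetrizable system has a smooth solution on $[0,T]$
\cite[Chapter 2]{BGS}. Set $W_j=W_j^\perp+W_j^0$. Since $L(u)W_j^0=0$, it follows from
\eqref{eq:R2}, \eqref{eq:R3} and Step 2 that \eqref{eq:ind} holds with $j+1$ in place
of $j$.

\emph{Step 4: conclusion.}
We stop after choosing $W_M$ and $Z_M$. Then $R[\Theta]=O(h^{M+1})$ uniformly, and
\eqref{eq:scaled} gives \eqref{eq:res}. We have $V(0)=\Pi u_0$ because $\Theta$ vanishes
at $t=0$. Also $\tn{V-u}\le Ch^{p+1}$, because $\Theta=O(h^{p+1})$. If $y$ is the
fractional part of $x/h$, then \eqref{eq:V} shows that $(V-u)(x,t)$ equals
\[
\bigl(\pi(x-hy,t,h)(y)-u(x,t)\bigr)
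+\sum_{j=p+1}^Mh^j\bigl(W_j(x-hy,t)+Z_j(x-hy,\tau)\bigr)(y).
\]
The first bracket is $O(h^{p+1})$ for all $x$ and $y$. Taylor expansion in $h$, with
$x$, $y$, $t$ and $\tau$ fixed, proves \eqref{eq:exp}.
\end{proof}

\section{The dual problem}\label{sec:dual}
The construction above gives no reason why the profiles should have mean zero.
This information comes from the dual problem. Given a smooth function $\varphi$ and
$t_*\in[0,T]$, let $z$ solve
\begin{equation}\label{eq:dual}
z_t+\sum_iA_i(u)^{\top}\partial_iz=0\quad\text{for }0\le t\le t_*,\qquad
z(t_*)=\varphi .
\end{equation}
This system has the symmetrizer $S^{-1}$. Hence $z$ is smooth, with bounds that are
independent of $t_*$ \cite[Chapter 2]{BGS}.

\begin{theorem}\label{thm:dual}
Let $V$ be as in Theorem \ref{thm:exp}, and put $e=V-u$ and $\zeta=z-\Pi z$. Then,
uniformly in $t_*$,
\begin{equation}\label{eq:rep}
(e(t_*),\varphi)=\int_0^{t_*}B(e,\zeta)\,dt+O(h^{2p+2}).
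\end{equation}
In particular, $|(e(t_*),\varphi)|\le C_\varphi(t_*h^{2p+1}+h^{2p+2})$.
\end{theorem}
\begin{proof}
Since $z$ and its derivatives have no jumps, \eqref{eq:B} and \eqref{eq:dual} give
$B(e,z)=(e,z_t)$. We use \eqref{eq:orth} and \eqref{eq:res} with $X=\Pi z$ to obtain
\[
\frac d{dt}(e,z)=(e_t,z)+B(e,z)
=(e_t,\zeta)+B(e,\zeta)-\mathcal N(e,\Pi z)+O(h^M).
\]
Put $\eta=u-\Pi u$. As $\zeta$ is orthogonal to $\W$, we have
$(e_t,\zeta)=-(\eta_t,\zeta)$ and $(e(0),z(0))=-(\eta(0),\zeta(0))$. Both are
$O(h^{2p+2})$. By \eqref{eq:N} and \eqref{eq:approx}, so is $\mathcal N(e,\Pi z)$.
Integration in time proves \eqref{eq:rep}. Finally, \eqref{eq:Bbound} gives
$|B(e,\zeta)|\le Ch^{-1}\tn{e}\,\tn{\zeta}\le Ch^{2p+1}$.
\end{proof}

\section{Superconvergence results}\label{sec:main}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $u$ be a smooth solution of \eqref{eq:law}, let $p\ge1$, and assume
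\eqref{eq:sym}, \eqref{eq:flux} and \eqref{eq:nonchar}. Suppose that the numerical flux
is smooth or that $d\le3$. Then the DG solution $U$ of \eqref{eq:dg} exists on $[0,T]$
for all small $h$. There is a smooth function $w(x,t)$, independent of $h$ and with
$w(\cdot,0)=0$, such that for $0\le t\le T$:
\begin{itemize}
\item[(i)] $\|U-u\|_\infty\le Ch^{p+1}$;
\item[(ii)] $\|U^*-u-h^{2p+1}w\|\le Ch^{2p+3/2}$;
\item[(iii)] $\|U^*-u-h^{2p+1}w\|_\infty\le Ch^{2p+2}$ if the flux is smooth.
\end{itemize}
In particular, $U^*-u=O(h^{2p+1})$ in $L_2$, and for a smooth flux also in the
maximum norm.
\end{theorem}
\begin{proof}
Take $V$ from Theorem \ref{thm:exp} with $M\ge2p+2+d/2$, and put $e=V-u$. Lemma
\ref{lem:stab} gives the existence of $U$. It also gives (i), since $2p\ge p+1$.

Apply Lemma \ref{lem:filter} to each term of \eqref{eq:exp}. Every term has a factor
$h^j$ with $j\ge p+1$, so
\begin{equation}\label{eq:filtered}
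K_h*e=\sum_{j=p+1}^{2p+1}h^j\bigl(\overline\Phi_j(x,t)
+\overline\Psi_j(x,t/h)\bigr)+O(h^{2p+2})
\end{equation}
uniformly in $x$ and $t$. For smooth $\varphi$ we have
$(K_h*e,\varphi)=(e,K_h*\varphi)=(e,\varphi)+O(h^{2p+2})$. Theorem \ref{thm:dual}
therefore shows that, uniformly in $t$,
\begin{equation}\label{eq:compare}
\sum_{j=p+1}^{2p+1}h^j\bigl(\overline\Phi_j(t)+\overline\Psi_j(t/h),\varphi\bigr)
=O(th^{2p+1}+h^{2p+2}).
\end{equation}

Fix $t>0$ and let $h\to0$. The layer terms are exponentially small and $\varphi$ is
arbitrary, so $\overline\Phi_j(t)=0$ for $j\le2p$. By continuity this also holds at $t=0$.

Next fix $\tau\ge0$ and put $t=h\tau$. The right-hand side of \eqref{eq:compare} is now
$O(h^{2p+2})$. Hence $\overline\Psi_j=0$ for $j\le2p$, and
$\overline\Phi_{2p+1}(0)+\overline\Psi_{2p+1}(\tau)=0$. Letting $\tau\to\infty$ shows that
$\overline\Phi_{2p+1}(0)=0$, and then that $\overline\Psi_{2p+1}=0$.

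With $w=\overline\Phi_{2p+1}$, equation \eqref{eq:filtered} reduces to
$K_h*e=h^{2p+1}w+O(h^{2p+2})$. Now write
\[
U^*-u=K_h*(U-V)+K_h*e+(K_h*u-u).
\]
The last term is $O(h^{2p+2})$. Convolution with $K_h$ is bounded on $L_2$ and on
$L_\infty$, uniformly in $h$. Hence Lemma \ref{lem:stab} gives (ii) and (iii).
\end{proof}

\begin{remark}
For a smooth flux, (iii) justifies Richardson extrapolation. The combination
$(2^{2p+1}U^*_{h/2}-U^*_h)/(2^{2p+1}-1)$ of the filtered solutions on two meshes has
order $2p+2$ in the maximum norm.
\end{remark}

\section{Loss of superconvergence at a sonic point}\label{sec:sonic}
In this section $d=m=1$, the nodes are $jh$, and $\gamma=0$. We consider Burgers'
equation, $f(u)=u^2/2$, with the Godunov flux
\[
\hat f(a,b)=\tfrac12\max\bigl\{\max(a,0)^2,\ \min(b,0)^2\bigr\}.
\]
If $u$ does not vanish, Theorem \ref{thm:main} applies. The next result shows that
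its conclusion can fail when $u$ has a zero.

\begin{theorem}\label{thm:sonic}
Let $p\ge1$. Let $u_0$ be smooth and periodic, with $u_0(x)=x+x^{p+1}$ near $x=0$, and
let $u$ be smooth on $[0,T]$. For all but finitely many $t\in[0,T]$ there is $c>0$
such that, for all small $h$,
\[
\|U^*(t)-u(t)\|_\infty\ge ch^{p+1},\qquad \|U^*(t)-u(t)\|\ge ch^{p+3/2}.
\]
The same holds for any bounded, compactly supported kernel $K$ that reproduces
polynomials of degree $p+1$.
\end{theorem}
\begin{proof}
\emph{Step 1: a preliminary bound.}
We use the energy argument of \cite{ZS1} to show that
\begin{equation}\label{eq:apriori}
\|U-u\|_\infty\le C_0h\quad\text{on }[0,T].
\end{equation}
Write $e=U-u=\theta-\eta$, with $\theta=U-\Pi u$ and $\eta=u-\Pi u$, and put
\[
\Delta(X)=-\sum_E\int_E\bigl(ue+\tfrac12e^2\bigr)X_x-\sum_F(\hat f-f(u))[X].
\]
Testing the error equation with $\theta$ gives
$\frac12\frac d{dt}\|\theta\|^2+\Delta(e)+\Delta(\eta)=0$. At a node $F$, let $a$ and $b$ be
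the traces of $U$ and put $\mu_F=\max(|a|,|b|)$. Direct integration gives
\[
\Delta(e)=\tfrac12\int u_xe^2+\sum_F\int_a^b(f(s)-\hat f)\,ds
\ge-C\|e\|^2+\tfrac1{24}\sum_F\mu_F[e]^2 .
\]

The flux $\hat f$ is a value of $f$ between $a$ and $b$. Therefore
\[
\hat f-f(u)=u\{e\}+O\bigl(|u|\,|[e]|+|e^-|^2+|e^+|^2\bigr).
\]
We insert this in $\Delta(\eta)$, integrate the linear term by parts, and use
$|u|\le\mu_F+|e^-|$ and \eqref{eq:approx}. The result is
\[
|\Delta(\eta)|\le\Bigl|\sum_E\int_E(ue)_x\eta\Bigr|
+Ch^p\bigl(\|\theta\|^2+h^{2p+2}\bigr)+Ch^{p+1}\sum_F\mu_F|[e]| .
\]
Since $\eta$ is orthogonal to $\theta_x$ on each element, the first term is at most
$C(h^{p+1}\|\theta\|+h^{2p+1})$. Since $\sum_F\mu_F\le Ch^{-1}(1+\|\theta\|)$, the last
term is at most $\frac1{24}\sum_F\mu_F[e]^2+Ch^{2p+1}(1+\|\theta\|)$. Thus
$\frac d{dt}\|\theta\|^2\le C(\|\theta\|^2+h^{2p+1})$, and $\|\theta\|\le Ch^{p+1/2}$. This
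proves that $U$ exists on $[0,T]$ and satisfies \eqref{eq:apriori}.

\emph{Step 2: rescaling at the sonic point.}
For bounded $y$, the method of characteristics gives
\[
h^{-1}u(hy,t)=\frac y{1+t}+h^pv+O(h^{2p}),\qquad v=\frac{y^{p+1}}{(1+t)^{p+2}} .
\]
Fix any integer $n_0>2(1+T)C_0$. By \eqref{eq:apriori}, for small $h$ both traces of $U$
are positive at $n_0h$, and both are negative at $-n_0h$. The cells between these two
nodes therefore evolve independently of the others. The flux is homogeneous of
degree two, so $h^{-1}U(hy,t)$ solves the DG scheme on the unit mesh of $[-n_0,n_0]$
with outflow boundaries.

This is a finite system of ordinary differential equations that does not depend
on $h$. It has the solution $y/(1+t)$, and our initial value differs from $y$ by $h^p$
times the projection of $y^{p+1}$. Near this solution the flux is the smooth upwind
flux at each node other than $0$. At the node $0$ it is bounded by the square of the
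perturbation. Linearization and Gronwall's lemma give
\[
h^{-1}U(hy,t)=\frac y{1+t}+h^p\tilde v+O(h^{2p}).
\]
Here, in the time variable $\sigma=\log(1+t)$, the function $\tilde v$ is the upwind DG
solution of $v_\sigma+(yv)_y=0$ on the unit mesh, with the projection of $y^{p+1}$ as
initial value. It does not depend on $n_0$. With $\varepsilon=\tilde v-v$, we conclude
that, uniformly for bounded $y$,
\begin{equation}\label{eq:limit}
(U^*-u)(hy,t)=h^{p+1}(K*\varepsilon)(y,\sigma)+O(h^{p+2}).
\end{equation}

The function $K*\varepsilon$ is continuous in $y$. For fixed $y$ it is analytic in
$\sigma$, since it is determined by a finite linear system with constant
coefficients. It is therefore enough to find $\nu$ such that
$K*\partial_\sigma^\nu\varepsilon(\cdot,0)$ is not identically zero. Indeed, for some $y_0$
and all but finitely many $t$, the function $K*\varepsilon$ is then bounded away from
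zero near $y_0$, and \eqref{eq:limit} gives both lower bounds.

\emph{Step 3: the error has different patterns on the two sides.}
Put $\varepsilon_j(s,\sigma)=\varepsilon(j+s,\sigma)$ for $0<s<1$. Write
$\langle\cdot,\cdot\rangle$ for the inner product of $L_2(0,1)$, and let $\ell$ be the
monic Legendre polynomial of degree $p+1$ on $(0,1)$. Then $\varepsilon_j(\cdot,0)=-\ell$,
and the component of $\varepsilon_j$ orthogonal to $\Poly_p$ is $-e^{-(p+2)\sigma}\ell$. For
$\chi\in\Poly_p$,
\[
\langle\partial_\sigma\varepsilon_j,\chi\rangle=\langle(j+s)\varepsilon_j,\chi'\rangle
-(j+1)\hat\varepsilon_{j+1}\chi(1)+j\hat\varepsilon_j\chi(0).
\]
The upwind value $\hat\varepsilon_j$ is $\varepsilon_{j-1}(1,\sigma)$ for $j>0$ and
$\varepsilon_j(0,\sigma)$ for $j<0$. The value $\hat\varepsilon_0$ is always multiplied by zero.

By induction on $\nu$, the function $\partial_\sigma^\nu\varepsilon_j(\cdot,0)$ equals
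$g_\nu^+(j)$ for $j\ge0$ and $g_\nu^-(j)$ for $j<0$. Here $g_\nu^\pm$ are polynomials in
$j$, of degree at most $\nu$, with values in $\Poly_{p+1}$. Their coefficients of $j^\nu$
are $-(-L^\pm)^\nu\ell$, where $L^\pm g\in\Poly_p$ is defined by
\[
\langle L^\pm g,\chi\rangle=-\langle g,\chi'\rangle+g_\pm\,(\chi(1)-\chi(0)),
\qquad g_+=g(1),\quad g_-=g(0).
\]
Let $q\in\Poly_p$ represent the functional $\chi\mapsto\chi(1)-\chi(0)$. It is nonzero
because $p\ge1$. We have $L^+\ell=\ell(1)q$ and $L^-\ell=\ell(0)q$, where
$\ell(0)=(-1)^{p+1}\ell(1)\ne0$. If $p$ is even, it follows that $g_1^+\ne g_1^-$. If $p$
is odd, then
\[
(L^+)^2\ell-(L^-)^2\ell=\ell(1)\,(q(1)-q(0))\,q=\ell(1)\langle q,q\rangle\,q\ne0,
\]
so $g_2^+\ne g_2^-$. In either case, fix $\nu$ with $g_\nu^+\ne g_\nu^-$.

Suppose that $H=\partial_\sigma^\nu\varepsilon(\cdot,0)$ satisfies $K*H=0$. Define
$H^+(j+s)=g_\nu^+(j)(s)$ for all $j\in\Z$. For each $s$, the value $(K*H^+)(j+s)$ is a
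polynomial in $j$ that vanishes for large $j$. Hence $K*H^+=0$, and so $K*(H-H^+)=0$.
The function $H-H^+$ has polynomial growth and vanishes on $(0,\infty)$. Its Laplace
transform is analytic in a half-plane, and that of $K$ is entire and not
identically zero. Therefore $H=H^+$, which contradicts $g_\nu^+\ne g_\nu^-$.
\end{proof}

\begin{remark}
For the same initial data, the Lax--Friedrichs flux with any $\gamma>0$ gives the
order $2p+1$ in the maximum norm, by Theorem \ref{thm:main}. The penalty $J$ is linear
and conservative, and it couples only elements that share a face.
\end{remark}

\section{Examples}\label{sec:ex}
The following examples are analytical applications of Theorem \ref{thm:main}.

\subsection{Example 1: the leading term}
Let $d=m=1$, with nodes $jh$, $\gamma=0$, $f'>0$ on $\Kc$, and $\hat f(a,b)=f(a)$. This is
the setting of \cite{MR1}. We claim that
\begin{equation}\label{eq:w}
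w_t+(f'(u)w)_x=(-1)^p\kappa_p\,\partial_x^{p+1}\bigl(f'(u)\,\partial_x^{p+1}u\bigr),
\qquad \kappa_p=\frac12\Bigl(\frac{p!}{(2p+1)!}\Bigr)^2 .
\end{equation}

Let $\ell_j$ be the monic Legendre polynomials on $(0,1)$, so that
$\ell_j(1)=(j!)^2/(2j)!$ and $\langle\ell_j,\ell_j\rangle=\ell_j(1)^2/(2j+1)$. In the
variable $y\in(0,1)$, the profile $\Phi=\Phi_{p+1}$ is a polynomial of degree at most
$p+1$, and its coefficient of $y^{p+1}$ is $-\partial_x^{p+1}u/(p+1)!$. Equation
\eqref{eq:cellproblem} with $j=p+1$ says that $B_u(\Phi,\chi)=0$ for all $\chi\in\Poly_p$.
This means that $\Phi-\Phi|_{y=1}$ is orthogonal to $\Poly_{p-1}$. The proof of Theorem
\ref{thm:main} shows that $\overline\Phi=0$. Hence $\Phi|_{y=1}=0$ and
\[
\Phi=-\frac{\partial_x^{p+1}u}{(p+1)!}
\Bigl(\ell_{p+1}-\frac{\ell_{p+1}(1)}{\ell_p(1)}\,\ell_p\Bigr).
\]
The leading term of $\zeta$ is $h^{p+1}\ell_{p+1}(y)\,\partial_x^{p+1}z/(p+1)!$, and
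$\langle\ell_p,\ell_{p+1}'\rangle=(p+1)\langle\ell_p,\ell_p\rangle$. We substitute in
\eqref{eq:rep}. The face terms and the layer contribute $O(h^{2p+2})$ after
integration in time. The volume term gives
\[
(w(t_*),\varphi)=-\kappa_p\int_0^{t_*}
\bigl(f'(u)\,\partial_x^{p+1}u,\ \partial_x^{p+1}z\bigr)\,dt ,
\]
which is the dual form of \eqref{eq:w}. In particular,
\[
(w_t(0),u_0)=-\kappa_p\int_\Omega f'(u_0)\,|\partial_x^{p+1}u_0|^2\,dx<0
\]
unless $u_0$ is constant. So the order $2p+1$ is sharp for every nonconstant $u_0$.

\subsection{Example 2: gas dynamics}
Consider a smooth solution of the Euler equations for a polytropic gas, with
positive density and pressure, velocity $\mathbf v$ and sound speed $c_s$. The
eigenvalues of $A_n$ are $\mathbf v\cdot n\pm c_s$ and $\mathbf v\cdot n$. Suppose that
$\mathbf v\cdot n$ avoids $0$ and $\pm c_s$ for every face normal. Then the standard
method has filtered order $2p+1$ in the maximum norm for the Lax--Friedrichs and
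upwind fluxes. For $d\le3$, it has this order in $L_2$ for the local Lax--Friedrichs
flux, where $D_n=(|\mathbf v\cdot n|+c_s)I$. With the Lax--Friedrichs flux and
$\gamma>0$, stagnation points and sonic surfaces are allowed.

\subsection{Example 3: piecewise linear elements}
Condition \eqref{eq:nonchar} is not always necessary. Let $\mathcal P=\Poly_1$ with all
vertices in $h\Z^d$, or let $\mathcal P=\mathbb Q_1$ on the mesh of cubes. A function in
$\V$ with a continuous periodic extension takes the same value at all vertices, and
is therefore constant. In the proof of Lemma \ref{lem:cell}, the conclusion then
follows from $[v]=0$ alone. Thus the standard method with the Lax--Friedrichs flux is
third order accurate after filtering, in the maximum norm, for every smooth
solution of every symmetrizable system \eqref{eq:law}.

\end{document}
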